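\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ec}{\prec_{\exists}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tK}{\tilde K}
\newcommand{\tF}{\tilde F}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Henselian Rationality over Extremal Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every immediate function field of transcendence degree one
over an extremal valued field is henselian rational. We also show that
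extremal fields of characteristic $p>0$ and finite $p$-degree, among them
all models of the theory of $\F_q((t))$, satisfy the existential
Ax--Kochen--Ershov Principle for all extensions of transcendence defect
at most one.
\end{abstract}

\maketitle

\section{Introduction}

A valued field $(K,v)$ with valuation ring $\ca{O}_K$ is {\em extremal}
if for every polynomial $f$ in $n$ variables over $K$, the set
$v(f(\ca{O}_K^n))$ has a largest element, possibly $\infty$. The notion
goes back to Ershov, and its present form is due to Azgin, Kuhlmann and
Pop \cite{AKP}. Much of its interest comes from the model theory of
$\F_q((t))$. Kuhlmann \cite{K01} constructed an algebraically complete
field of characteristic $p$, with residue field $\F_p$ and value group a
$\Z$-group, which is not existentially closed in its maximal immediate
extensions. That field is not extremal, whereas $\F_q((t))$ is.
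Extremality has therefore been proposed as the missing axiom \cite{AK},
and Kuhlmann asks whether every extremal field is existentially closed in
its maximal immediate extensions \cite[Open problem 13]{K25}.

The model theory of tame fields rests on two structure theorems. The
Generalized Stability Theorem \cite{K10} deals with extensions without
transcendence defect, and it holds over all algebraically complete
fields. The Henselian Rationality Theorem \cite{K19} deals with immediate
extensions, and it requires a tame or separably tame ground field. Other
approaches to it are in \cite{Te} and \cite{DL}, and there are partial
results over perfect fields in \cite{DG}. A field elementarily equivalent
to $\F_q((t))$ is neither perfect nor separably tame. We show that
extremality can replace tameness, in every characteristic and every rank:

\begin{theorem}                                        \label{hr}
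Let $(K,v)$ be extremal, and let $F|K$ be an immediate function field of
transcendence degree $1$. Then $F|K$ is henselian rational, that is,
$F\subseteq K(x)^h$ for some $x\in F$.
\end{theorem}

This follows from a characterization which we prove in
Section~\ref{sectimm}. In transcendence degree $1$, it answers
\cite[Open problem 9]{K25}.

\begin{theorem}                                        \label{char}
Let $(K,v)$ be algebraically complete, and let $F|K$ be an immediate
function field of transcendence degree $1$. The following are equivalent:
\begin{itemize}
\item[(i)] $F|K$ is henselian rational;
\item[(ii)] $(K,v)$ is existentially closed in $(F,v)$.
\end{itemize}
If they fail, then $\cha Kv=p>0$, and there is a polynomial
$f=\sum_j a_jX^{p^j}+\sum_j b_jY^{p^j}-c$ over $K$ such that
$v(f(\ca{O}_K^2))$ has no largest element.
\end{theorem}

In Section~\ref{sectake} we obtain an Ax--Kochen--Ershov Principle. Its
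second case places no bound on the transcendence degree, and it applies
to all models of the axioms proposed for $\F_q((t))$.

\begin{theorem}                                        \label{ake}
Let $(K,v)$ be extremal, and let $(L,v)$ be an extension with $vK\ec vL$
and $Kv\ec Lv$. Then $(K,v)\ec (L,v)$, provided that
\begin{itemize}
\item[(i)] $L|K$ has transcendence degree at most $1$, or
\item[(ii)] $\cha K=p>0$, $[K:K^p]<\infty$, and $L|K$ has transcendence
defect at most $1$.
\end{itemize}
\end{theorem}

For transcendence defect $0$ this is known from \cite{K16}. We have not
been able to remove the bound on the transcendence defect. So Open
problem 13 is settled here only for subextensions of transcendence degree
$1$, and the model completeness of $\F_q((t))$ remains open.

Section~\ref{sectfurther} contains two applications. In a family of
curves over $\F_q((t))$, the members without a rational point form an
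existentially definable set. Further, we obtain the following case of a
conjecture of Anscombe and Kuhlmann \cite{AK}:

\begin{theorem}                                        \label{two}
Let $(K,v)$ be a maximal field of characteristic $p>0$ with
$[K:K^p]<\infty$. Assume that $vK$ is a $\Z$-group, or that $vK$ is
divisible and $Kv$ is large. Then $v(f(\ca{O}_K^2))$ has a largest
element for every $f\in K[X,Y]$.
\end{theorem}

\section{Preliminaries}

We write $vK$, $Kv$, $K^h$ and $\tK$ for the value group, residue field,
henselization and algebraic closure of $(K,v)$. The symbol $\ec$ means
``existentially closed in''. A {\em $\Z$-group} is an ordered group
elementarily equivalent to $\Z$, and a field $k$ is {\em large} if
$k\ec k((s))$. A valued field is {\em maximal} if it has no proper
immediate extension.

\begin{definition}
A valued field $(K,v)$ is {\em algebraically complete} if it is henselian
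and $[L:K]=(vL:vK)[Lv:Kv]$ for every finite extension $L|K$.
\end{definition}

\begin{definition}
The {\em transcendence defect} of an extension $L|K$ of finite
transcendence degree is
\[
\trdeg L|K-\trdeg Lv|Kv-\dim_{\mathbb{Q}}\mathbb{Q}\otimes(vL/vK)\>.
\]
For an arbitrary extension, it is the supremum over all finitely
generated subextensions.
\end{definition}

Maximal fields are algebraically complete. We will use the following
known results, from \cite{AKP}, \cite{K10}, \cite{K16} and \cite{K19}
respectively.

\begin{theorem}                                        \label{akp}
An extremal field is algebraically complete, and its value group is
divisible or a $\Z$-group.
\end{theorem}

\begin{theorem}                                        \label{stab}
If $K$ is algebraically complete and $D|K$ is finitely generated without
transcendence defect, then $D^h$ is algebraically complete.
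\end{theorem}

\begin{theorem}                                        \label{abh}
Let $K$ be algebraically complete, possibly trivially valued, and let
$D|K$ be finitely generated without transcendence defect.
\par\smallskip\noindent
a) \ Assume that $vD/vK$ is torsion free and $Dv|Kv$ is separable. If
$K^*$ is a henselian extension of $K$, then any two embeddings
$vD\to vK^*$ over $vK$ and $Dv\to K^*v$ over $Kv$ are induced by an
embedding $D\to K^*$ of valued fields over $K$.
\par\smallskip\noindent
b) \ If $vK\ec vD$ and $Kv\ec Dv$, then $(K,v)\ec(D,v)$.
\end{theorem}

\begin{theorem}                                        \label{geom}
An immediate function field of transcendence degree $1$ over an
algebraically closed valued field is henselian rational.
\end{theorem}

We denote by $\gr_vK$, or $\gr K$, the graded ring
$\bigoplus_\gamma K_{\geq\gamma}/K_{>\gamma}$, and by $\ini(a)$ the
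initial form of $a\in K^\times$. Nonzero homogeneous elements are
invertible, so graded modules over $\gr K$ are free, and
$[\gr L:\gr K]=(vL:vK)[Lv:Kv]$ for every extension $L|K$. Nonzero
elements $b_i\in L$ are {\em valuation independent} over $K$ if
$v(\sum a_ib_i)=\min v(a_ib_i)$ for all $a_i\in K$. This means that their
initial forms are linearly independent over $\gr K$. A basis of this kind
is a {\em valuation basis}.

We use the following elementary facts freely; see \cite{CKR} for
background. If a finite-dimensional space has a valuation basis, then so
does each subspace, and each valuation independent subset extends to a
valuation basis. Valuation independence is preserved under coarsening the
valuation and under immediate extensions of $K$. If $K$ is algebraically
complete, then its finite extensions have valuation bases, and hence
$\tK$ is linearly disjoint from every immediate extension of $K$.

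\begin{lemma}                                          \label{vb}
Let $K$ be algebraically complete and $D|K$ finitely generated without
transcendence defect. Then every finite-dimensional $K$-subspace $W$ of
$D$ has a valuation basis.
\end{lemma}

\begin{proof}
Suppose that $\tK W$ has a valuation basis $e_i$ over $\tK$. Then
$W\subseteq\sum K'e_i$ for a finite extension $K'|K$, and this space has
a valuation basis over $K$. So we may assume that $K=\tK$.

Take a transcendence basis $y$ of $D|K$ consisting of elements with
rationally independent values over $vK$ and of units with algebraically
independent residues over $Kv$. Take an algebraically closed subfield
$K_0\subseteq K$ of finite absolute transcendence degree such that a
basis of $W$ generates a finite extension $D_0$ of $K_0(y)$. Then
$vD_0\cap vK=vK_0$. The fields $D_0v$ and $Kv$ are algebraically
independent, hence linearly disjoint, over $K_0v$. So elements of $D_0$
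that are valuation independent over $K_0$ remain so over $K$. We may thus
assume that $(D,v)$ has finite rank, and we use induction on the rank.

Let $v=w\circ\bar w$ with $w$ and $\bar w$ of smaller rank. Neither
$(D|K,w)$ nor $(Dw|Kw,\bar w)$ has transcendence defect. Grouping a
$w$-valuation basis by cosets of $wK$, we write $W=\bigoplus d_jW_j$,
where the $w(d_j)$ lie in distinct cosets and $W_j$ has a basis of
$w$-units with $Kw$-independent residues. Lift to $W_j$ a
$\bar w$-valuation basis of the span of these residues, and multiply it
by $d_j$. Together, these elements form a $v$-valuation basis of $W$.

Now let the rank be at most $1$. If $v$ is trivial on $K$, take a basis
adapted to the finite chain of subspaces $W_{\geq\gamma}$. Otherwise, the
completion of $K$ is algebraically independent, hence linearly disjoint,
from $D$ over $K$. So for a basis $e_i$ of $W$ there is $\delta$ with
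$v(\sum a_ie_i)\leq\min v(a_i)+\delta$ for all $a_i\in K$. By
Theorem~\ref{stab}, $D^h|K(y)^h$ has a valuation basis $b_j$. As $K(y)$
is dense in $K(y)^h$, there are $e_i'\in\sum K(y)b_j$ with
$v(e_i-e_i')>\delta$. Their span is isometric to $W$. After
multiplication by a common denominator, it lies in the span of finitely
many of the valuation independent elements $y^\mu b_j$.
\end{proof}

\section{Properties of immediate function fields}      \label{sectimm}

Let $\tK$ be an algebraically closed valued field with valuation ring
$\ca{O}$ and maximal ideal $\fm$. Let $\tK(u)|\tK$ be a proper immediate
extension, and set $\tF=\tK(u)^h$. For $f\in\tF\setminus\tK$, the set
$\Lambda(f)=v(f-\tK)$ is an initial segment of $v\tK$ without largest
element. We put $\Lambda=\Lambda(u)$.

A {\em disc} is given by $c,d\in\tK$ with $v(u-c)>v(d)$. It is {\em
small} if $v(d)$ is large in $\Lambda$. Its {\em points} are the
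$b\in\tK$ with $v(u-b)>v(d)$. We set $X=(u-c)/d$ and let $H$ be the
henselization of $\ca{O}[X]_{(\fm,X)}$. This is a local subring of
$\ca{O}_{\tF}$, and it grows when the disc shrinks. Each point $b$ gives
an evaluation $f\mapsto f(b)$ on $\tK\cdot H$. The localization at its
kernel is a discrete valuation ring with uniformizer $u-b$. So we can
speak of the zeros and poles of $f\in\Quot H$ in the disc.

\begin{lemma}                                          \label{disc}
a) \ Every nonzero $f\in\Quot H$ has the form
\begin{equation}                                       \label{fact}
f\>=\>a\,\varepsilon\prod_i\Big(\frac{u-b_i}{d}\Big)^{n_i}
\end{equation}
with $a\in\tK$, $\varepsilon\in1+\fm_H$, distinct points $b_i$ of the
disc, and $n_i\in\Z$.
\par\smallskip\noindent
b) \ Every nonzero $f\in\tF$ has the form $a\varepsilon$ on all
sufficiently small discs.
\end{lemma}

\begin{proof}
a): \ The ideal $\fm H$ is prime, and $H_{\fm H}$ is ind-\'etale over the
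ring of the Gauss valuation of $\tK(X)$. Hence it is a valuation ring
with value group $v\tK$. So $f$ is a constant times a quotient of two
elements of $H\setminus\fm H$. By the henselian preparation theorem
\cite{MB}, every element of $H\setminus\fm H$ is a unit times a monic
polynomial which is congruent to a power of $X$ modulo $\fm$. The roots
of such a polynomial lie in $\fm$.

b): \ The assertion is clear for linear polynomials in $u$. So the union
of the rings $H$ contains $\ca{O}_{\tK(u)}$. Being henselian, it equals
$\ca{O}_{\tF}$. Since $\tF|\tK$ is immediate, $f$ is a constant times an
element of $1+\fm_{\tF}$, and the assertion follows.
\end{proof}

We write $f_i$ for the $i$-th Hasse derivative of $f\in\tF$ with respect
to $u$. The number $h(f)$ in the next lemma is the relative approximation
degree studied in \cite{KV}.

\begin{lemma}                                          \label{taylor}
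For $f\in\tF\setminus\tK$ there is $h=h(f)\geq1$ with the following
properties.
\par\smallskip\noindent
a) \ If $\gamma\in\Lambda$ is large enough, then
$v(f_h)+h\gamma<v(f_i)+i\gamma$ for all $i\geq 1$ with $i\neq h$, and
$v(f-f(b))=v(f_h)+h\gamma$ whenever $v(u-b)=\gamma$.
\par\smallskip\noindent
b) \ $\Lambda(f)=v(f_h)+h\Lambda$.
\par\smallskip\noindent
c) \ If $h=1$, then $\tF=\tK(f)^h$.
\end{lemma}

\begin{proof}
Take a disc with $f\in\tK\cdot H$. Using (\ref{fact}), write $f-f(c)=ag$,
where $g\in H\setminus\fm H$ has $N\geq1$ zeros, counted with
multiplicity. The Hasse derivatives with respect to $X$ preserve $H$, and
the $N$-th derivative of $g$ is a unit. Hence
\begin{equation}                                       \label{cauchy}
v(f_i)+iv(d)\>\geq\>v(a)\>=\>v(f_N)+Nv(d)\qquad\mbox{for all }i\geq1\>.
\end{equation}
Let $b$ be a point, $\gamma=v(u-b)$ and $Y=(b-u)/d$. Evaluation at $b$
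and the Taylor expansion of order $N$ are local homomorphisms
$H\to\ca{O}_{\tF}/(Y^{N+1})$. They agree on $\ca{O}[X]$, so they are
equal. Therefore
\[
v\Big(f(b)-f-\sum_{i=1}^Nf_i\,(b-u)^i\Big)\>>\>v(f_N)+N\gamma\>.
\]
By (\ref{cauchy}), also $v(f_i)+i\gamma>v(f_N)+N\gamma$ for $i>N$. As
$\Lambda$ has no largest element, one of the values $v(f_i)+i\gamma$ with
$1\leq i\leq N$ is strictly smallest for all large $\gamma\in\Lambda$.
This proves a).

Given $a'\in\tK$, Lemma~\ref{disc} b) applied to $f-a'$ shows that
$v(f-f(b))>v(f-a')$ for all points $b$ of a small disc. So the values
$v(f-f(b))$ are cofinal in $\Lambda(f)$, which gives b).

If $h=1$ and the disc is small, then a) and (\ref{cauchy}) force $N=1$.
Then $g\in\fm_H$ and $dg/dX$ is a unit, so $H$ is also the henselization
of $\ca{O}[g]_{(\fm,g)}$. Hence $u\in\tK(g)^h$, which gives c).
\end{proof}

We now describe the obstruction to henselian rationality. It is modelled
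on the polynomial $X^p-X+tY^p-x$ of \cite{K01} and \cite[Section
4]{AKP}. The name refers to the wound forms of the additive group, whose
equations have the same shape \cite{Ru}.

\begin{definition}                                     \label{wound}
Let $F|K$ be an immediate extension. We call $x=(x_1,x_2)\in F^2$ a {\em
wound pair} if there are a nontrivial coarsening $w$ of $v$ of residue
characteristic $p>0$, values $\rho,r_1,r_2\in w\tK$, an element $c\in K$,
and a polynomial $P=\sum_{i,j}a_{ij}X_i^{p^j}$ over $K$, with leading
terms $a_1X_1^{q_1}$ and $a_2X_2^{q_2}$, such that for $i=1,2$:
\begin{itemize}
\item[(W1)] $w(a_{ij})+p^jr_i\geq\rho$, with equality for the leading
terms;
\item[(W2)] $w(a_1z_1^{q_1}+a_2z_2^{q_2})=
\min\{w(a_1z_1^{q_1}),w(a_2z_2^{q_2})\}$ for all $z_1,z_2\in F$;
\item[(W3)] $w(x_i-K)$ is a cofinal subset of the interval
$(-\infty,r_i)$ of $w\tK$;
\item[(W4)] $w(p)+q_i(w(x_i)-r_i)>0$;
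\item[(W5)] $w(P(x)-c)>\rho$.
\end{itemize}
\end{definition}

Here $w=v$ is allowed, and (W4) is vacuous if $\cha K=p$.

\begin{lemma}                                          \label{nomax}
Let $x$ be a wound pair. Let $z$ run through the elements of $K^2$ with
$v(z_i)\geq v(x_i)$, or through all of $K^2$ if $\cha K=p$. Then the
values $w(P(z)-c)$ form a cofinal subset of $(-\infty,\rho)$.
Consequently, $(K,v)$ is neither extremal nor existentially closed in
$(F,v)$.
\end{lemma}

\begin{proof}
By (W1) and (W4), the element $P(x)-P(z)-P(x-z)$ has $w$-value greater
than $\rho$. As $w(x_i-z_i)<r_i$, the leading term in $X_i$ dominates the
other terms of $P(x-z)$ in that variable. With (W2) and (W5) we obtain
\[
w(P(z)-c)\>=\>\rho+\min_{i}\,q_i\big(w(x_i-z_i)-r_i\big)\>.
\]
The first assertion now follows from (W3).

Choose $d_i\in K$ with $v(d_i)=v(x_i)$ and put $f=P(d_1X,d_2Y)-c$. Then
$w(f(\ca{O}_K^2))$ has no largest element, and so neither has
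$v(f(\ca{O}_K^2))$. Choose $n\geq1$ and $e\in K$ with $w(e)=n\rho$. The
inequality $v(f(X,Y)^n)\geq v(e)$ has a solution in $\ca{O}_F^2$ by (W5),
but none in $\ca{O}_K^2$.
\end{proof}

\begin{proposition}                                    \label{dich}
Let $K$ be algebraically complete and $F|K$ an immediate function field
of transcendence degree $1$. If $F|K$ is not henselian rational, then it
has a wound pair.
\end{proposition}

\begin{proof}
By Theorem~\ref{geom} there is $u\in F\tK$ with $F\subseteq\tF=\tK(u)^h$.
Suppose that $b_1,\ldots,b_n\in\tK$ are valuation independent over $K$,
and take $z_l\in F$ and $a\in\tK$. Extend the $b_l$ to a valuation basis
of a finite extension containing $a$. This basis is valuation independent
over $F$, so the coordinates $a_l\in K$ of $a$ satisfy
\begin{equation}                                       \label{comp}
v\Big(\sum_m b_mz_m-a\Big)\>\leq\>v(b_l)+v(z_l-a_l)
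\qquad\mbox{for all }l\>.
\end{equation}
In particular, $v(z-K)$ is cofinal in $\Lambda(z)$ for
$z\in F\setminus K$.

If $h(z)=1$ for some $z\in F\setminus K$, then
$F^h\subseteq\tF=K(z)^h\tK$ by Lemma~\ref{taylor}. Since $F^h$ is
linearly disjoint from $\tK$ over $K$, this gives $F^h=K(z)^h$, contrary
to our assumption. So $h(z)\geq2$ for all $z\in F\setminus K$.

\medskip\noindent
\underline{Step 1: the coarsening $w$}. \ Write $u=\sum b_lz_l$ with
$b_l$ and $z_l$ as above. Then $u-b=\sum b_l(z_l-z_l(b))$ for all points
$b$ of a small disc. By Lemma~\ref{taylor} there is therefore an index
$l$ with $z_l\notin K$ such that, with $h=h(z_l)$ and
$\alpha=v(b_l)+v((z_l)_h)$,
\[
\alpha+h\gamma\>\leq\>\gamma\qquad
\mbox{for cofinally many }\gamma\in\Lambda\>.
\]
On the other hand, $\Lambda\subseteq\alpha+h\Lambda$ by (\ref{comp}). We
divide $u$ by a constant of value $-\alpha/(h-1)$. Then $\Lambda$
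consists of negative elements and is closed under division by $h$. So
$\Lambda=\{\gamma:\gamma<\Delta\}$ for a proper convex subgroup $\Delta$
of $v\tK$. Let $w$ be the coarsening of $v$ with value group
$v\tK/\Delta$. This group is divisible and nontrivial.

For $f\in\tF\setminus\tK$ put $r(f)=w(f_{h(f)})$, and put $r(f)=\infty$
for $f\in\tK$. By Lemma~\ref{taylor} b),
\begin{equation}                                       \label{radius}
w(f-\tK)\>=\>(-\infty,r(f))\qquad\mbox{for }f\notin\tK\>.
\end{equation}
In particular $w(f)<r(f)$ for $f\neq 0$. It also follows that
$\gr_w\tF=\gr_w\tK=:\tilde G$ and, by (\ref{comp}), that
$\gr_wF=\gr_wK=:G$ and
\begin{equation}                                       \label{compr}
r\Big(\sum_m b_mz_m\Big)\>\leq\>w(b_l)+r(z_l)\qquad\mbox{for all }l\>.
\end{equation}

\medskip\noindent
\underline{Step 2: initial polynomials}. \ Let $f\notin\tK$ and $h=h(f)$.
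By Lemma~\ref{taylor} a), $w(f_i)+i\gamma\geq r(f)+h\gamma$ for all
$i\geq1$ and all negative $\gamma$ close to $0$. Hence $w(f_i)\geq r(f)$,
with strict inequality for $i>h$. So the series
$\tau f=\sum_{i\geq1}f_iT^i$ has an initial form
\[
Q_f\>=\sum_{w(f_i)=r(f)}\ini(f_i)\,T^i\>\in\>\tilde G[T]\>,
\]
which is a polynomial of degree $h$. If $T^i$ occurs in $Q_f$ and
$0<j<i$, then $\binom{i}{j}f_i$ is a derivative of $f_j$. It is zero, or
its value is at least $r(f_j)>w(f_j)\geq r(f)$. So $w\binom{i}{j}>0$ for
all such $j$. As degrees $h\geq2$ do occur, we conclude that
$\cha Kw=p>0$ and that all $Q_f$ are additive polynomials. This is a form
of Kaplansky's argument in \cite{Ka}.

Take $x_1,x_2\in F\setminus K$ and put $r_i=r(x_i)$. Let
$P=\sum a_{ij}X_i^{p^j}$ be a polynomial over $\tK$ with
$w(a_{ij})+p^jr_i\geq\rho$ for all $i,j$. Let
$\bar P=\sum\ini(a_{ij})X_i^{p^j}$, summed over the terms for which
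equality holds. Subtracting an element of $K$ from $x_i$ does not change
$\tau x_i$, so we may assume that $w(p)+(\deg P)(w(x_i)-r_i)>0$. Then all
coefficients of
\[
\tau(P(x))-P(\tau x)\>=\>P(x+\tau x)-P(x)-P(\tau x)
\]
have value greater than $\rho$. This shows:
\begin{equation}                                       \label{rule}
\begin{array}{ll}
r(P(x))>\rho & \mbox{if }\bar P(Q_{x_1},Q_{x_2})=0\>,\\[2pt]
r(P(x))=\rho\mbox{ \ and \ }Q_{P(x)}=\bar P(Q_{x_1},Q_{x_2}) &
\mbox{otherwise.}
\end{array}
\end{equation}

\medskip\noindent
\underline{Step 3: the pair}. \ Choose $x_1\in F\setminus K$ with
$h(x_1)$ minimal. Write again $u=\sum b_lz_l$. Since $r(u)=0$ and
$\tau u=T$, (\ref{compr}) shows that $T$ is a $\tilde G$-linear
combination of the $Q_{z_l}$. As $\deg Q_{x_1}\geq2$, these polynomials
cannot all lie in $\tilde G[Q_{x_1}]$. Among all $x_2\in F\setminus K$
with $Q_{x_2}\notin\tilde G[Q_{x_1}]$, choose one with $h(x_2)$ minimal.
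Then $h(x_2)=s\,h(x_1)$ with $s$ a power of $p$. Let $\ell\in\tilde G$ be
the quotient of the leading coefficients of $Q_{x_2}$ and $Q_{x_1}^s$. If
$\ell=\ini(e)$ with $e\in K$, then (\ref{rule}) applied to $X_2-eX_1^s$
would contradict the choice of $x_2$. So $\ell\notin G$.

\medskip\noindent
\underline{Step 4: the equation}. \ The $2n+2$ polynomials
$Q_{x_i}^{p^j}$ with $0\leq j\leq n$ lie in the free $\tilde G$-module of
additive polynomials of degree at most $p^nh(x_2)$. For large $n$ its
rank is less than $2n+2$, so they satisfy a nontrivial homogeneous
relation. That is, there are $\rho$ and $P$ as in Step 2 with
$\bar P\neq0$ and $\bar P(Q_{x_1},Q_{x_2})=0$.

Write $P=\sum b_lP_l$ with polynomials $P_l$ over $K$ and valuation
independent $b_l\in\tK$. Each $P_l$ is as in Step 2, with $\rho-w(b_l)$
in place of $\rho$, and some $\bar P_l$ is nonzero. By (\ref{rule}) and
(\ref{compr}) we have $r(P_l(x))>\rho-w(b_l)$, so that
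$\bar P_l(Q_{x_1},Q_{x_2})=0$. Hence we may assume that $P$ has
coefficients in $K$. We delete its terms that do not contribute to
$\bar P$. Both variables still occur, and (W1), (W3) and (W4) hold. Since
$r(P(x))>\rho$, there is $c\in K$ satisfying (W5).

The terms of highest degree in $\bar P(Q_{x_1},Q_{x_2})$ cancel, so
$q_1=sq_2$ and $\ini(a_1)=-\ini(a_2)\ell^{q_2}$. If (W2) failed for
$z_1,z_2$, we would get $\ell^{q_2}=\ini(z_2/z_1^s)^{q_2}$. As $\tilde G$
is a domain of characteristic $p$, this would give
$\ell=\ini(z_2/z_1^s)\in G$. So (W2) holds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{hr} and~\ref{char}]
Suppose that $F\subseteq K(x)^h$. As $K$ has no proper immediate
algebraic extension, $x$ is the limit of a pseudo Cauchy sequence in $K$
of transcendental type. This sequence has a limit in a saturated
elementary extension $K^*$ of $K$. By \cite[Theorem 2]{Ka}, $K(x)$ embeds
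in $K^*$ over $K$, and then so does $K(x)^h$. Thus (i) implies (ii). The
remaining assertions of Theorem~\ref{char} follow from
Proposition~\ref{dich} together with Lemma~\ref{nomax} and its proof.
Theorem~\ref{hr} follows in view of Theorem~\ref{akp}.
\end{proof}

\section{Extensions of transcendence defect one}       \label{sectake}

A function field of transcendence defect $1$ is a function field in one
variable over a subfield $D$ without transcendence defect. Two
difficulties arise. The field $D^h$ is in general not extremal, and the
value group or residue field may grow infinitely over $D$. We deal with
the first by moving the problem into a finite-dimensional vector space
over $K$.

\begin{lemma}                                          \label{linear}
Let $(K,v)$ be extremal or maximal, with $\cha K=p>0$ and
$[K:K^p]<\infty$. Let $w$ be a coarsening of $v$, possibly trivial. On a
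$K$-vector space $W$ with basis $e_1,\ldots,e_n$ put
\[
\nu\Big(\sum t_ie_i\Big)\>=\>\min_i\,(w(t_i)+\nu_i)\>,
\]
where the $\nu_i$ lie in a divisible ordered group containing $wK$. Let
$C_1,\ldots,C_m$ be additive maps $W\to W$ such that
\[
C_l(t^{p^l}z)=t\,C_l(z)\quad\mbox{and}\quad\nu(C_lz)\geq\nu(z)/p^l
\qquad(t\in K,\ z\in W)\>,
\]
and put $C=C_1+\cdots+C_m$. Then for every $e\in W$ there is $z\in W$
with $\nu(z+Cz-e)\geq0$.
\end{lemma}

\begin{proof}
The subspace $W_1=\sum C_l(W)$ is stable under all $C_l$. If $W_1\neq W$,
then by induction on the dimension there is $z_1\in W_1$ with
$\nu(z_1+Cz_1+Ce)\geq0$, and we take $z=e+z_1$. So assume that $W_1=W$.

We first replace the $\nu_i$ by elements of the divisible hull of $wK$.
The inequality $\nu(C_lz)\geq\nu(z)/p^l$ holds for all $z$ as soon as it
holds for all $z=\beta e_j$, with $\beta$ in a valuation basis of
$K|K^{p^l}$. So our hypothesis amounts to finitely many inequalities of
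the form
\[
\nu_i\>\geq\>\gamma+\nu_j/p^l\qquad
(\gamma\in\mathbb{Q}\otimes wK,\ l\geq1)\>.
\]
Since $W_1=W$, every $i$ occurs on the left. Consider the map that sends
$(\nu_j)_j$ to the tuple whose $i$-th entry is the maximum of the right
hand sides belonging to $i$. Over $\mathbb{R}$, such a map is a monotone
contraction. So it has a unique fixed point, and this is the least
solution of the inequalities. The same is then true in every divisible
ordered abelian group. By uniqueness, the least solution lies in
$\mathbb{Q}\otimes wK$. Passing to it preserves the hypothesis and
strengthens the conclusion.

Put $\mu(z)=\nu(z+Cz-e)$, and suppose that $\mu(z)<0$ for all $z$. Then
$\nu(e)<0$, so $w$ is nontrivial. We have
\[
\mu(e-Cz)\>=\>\nu\big(C(z+Cz-e)\big)\>\geq\>\mu(z)/p\>>\>\mu(z)\>.
\]
We obtain a contradiction by showing that $\mu$ attains a maximum. Note
that $\nu(z+Cz)=\nu(z)$ if $\nu(z)<0$, and $\nu(z+Cz)\geq0$ otherwise.
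Therefore
\begin{equation}                                       \label{balls}
\{z:\mu(z)\geq\mu(z_0)\}\>=\>\{z:\nu(z-z_0)\geq\mu(z_0)\}
\qquad\mbox{for all }z_0\in W\>.
\end{equation}
These sets form a nest of products of $w$-balls. If $(K,v)$ is maximal,
then so is $(K,w)$. The nest then has a common point, at which $\mu$ is
maximal.

Let $K$ be extremal. Write each coordinate of $z$ as
$\sum_\beta\beta\,t_\beta^{p^m}$, with $\beta$ running through a
valuation basis of $K|K^{p^m}$. The coordinates of $z+Cz-e$ become
polynomials $\Phi_i$ in the new variables. After scaling these variables,
we may assume that the set (\ref{balls}) for $z_0=0$ lies in the image of
$\ca{O}_K^N$. Choose $k\geq1$ and $d_i\in K$ with $w(d_i)=k\nu_i$, and
put $\Psi_i=d_i\Phi_i^k$. Then $k\mu=\min_iw(\Psi_i)$. So it suffices to
show that $\min_iv(\Psi_i)$ attains a maximum on $\ca{O}_K^N$.

If $Kv$ is not algebraically closed, then there is a binary form $B$ of
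some degree $d$ with $v(B(a,b))=d\min\{v(a),v(b)\}$. We combine the
$\Psi_i$ into one polynomial by forming $B(\Psi_1,\Psi_2)$, then
$B(B(\Psi_1,\Psi_2),\Psi_3^d)$, and so on, and apply extremality to it.
If $vK$ is a $\Z$-group with least positive element $v(\pi)$, we apply
extremality to $\sum_i\pi^{i-1}\Psi_i^n$. By Theorem~\ref{akp}, in the
only remaining case $K$ is algebraically closed. Then
$\Phi_i=t_i^{p^m}+{}$terms of lower degree, before scaling. So the
$\Phi_i$ have a common zero, contradicting $\mu<0$.
\end{proof}

The finite-dimensional space in the next proof comes from the fact that
Cartier operators reduce pole orders, as in Christol's theorem \cite{Ch}.

\begin{proposition}                                    \label{up}
Let $K$ be extremal or maximal, with $\cha K=p>0$ and $[K:K^p]<\infty$.
Let $D|K$ be finitely generated without transcendence defect. Then every
immediate function field of transcendence degree $1$ over $D^h$ is
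henselian rational.
\end{proposition}

\begin{proof}
The field $D^h$ is algebraically complete and has finite $p$-degree. By
Proposition~\ref{dich}, it suffices to exclude a wound pair over $D^h$.
Suppose there is one, with $w,\rho,P,c$ as in Definition~\ref{wound} and,
say, $q=q_1=sq_2$. Substitute $\sum\beta_jY_j^s$ for $X_2$, where the
$\beta_j$ form a valuation basis of $D^h|(D^h)^s$. This turns $P$ into an
additive polynomial in $n$ variables with the same image, which we again
call $P$. Its part of highest degree is $\sum_{j=1}^n\alpha_jZ_j^q$, and
by (W2) the $\alpha_j$ are $w$-valuation independent over $(D^h)^q$. For
$z\in(D^h)^n$ put
\[
\nu(z)\>=\>\min_j\Big(w(z_j)+\frac{w(\alpha_j)-\rho}{q}\Big)\>.
\]
By (W1), each term of degree $q'$ in $P(z)$ has value at least
$\rho+q'\nu(z)$. Hence
\begin{equation}                                       \label{size}
w(P(z))=\rho+q\nu(z)\ \mbox{ if }\nu(z)<0\>,\qquad
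w(P(z))\geq\rho\ \mbox{ otherwise.}
\end{equation}

Extend $\alpha_1,\ldots,\alpha_n$ to a $w$-valuation basis $(\alpha_j)_j$
of $D^h|(D^h)^q$, and define
$\lambda(\sum_j\alpha_ja_j^q)=(a_1,\ldots,a_n)$. Then
$\nu(\lambda a)\geq(w(a)-\rho)/q$. We have $\lambda(P(z))=z+Cz$ with
$C=\sum_{l\geq1}C_l$, where $C_l$ is the part of degree $q/p^l$ of $P$
followed by $\lambda$. Thus $C_l(a^{p^l}z)=aC_l(z)$ for $a\in D^h$, and
$\nu(C_lz)\geq\nu(z)/p^l$.

We enlarge $D$ inside $D^h$ so that it contains $c$, the coefficients of
$P$ and all $\alpha_j$. As $D^h|D$ is separable algebraic, the $\alpha_j$
are also a basis of $D|D^q$. So the $C_l$ map $D^n$ to itself. Let $V$ be
a projective $K$-variety with function field $D$. Its Frobenius is finite
because $[K:K^p]<\infty$. So each $C_l(\ca{O}_V^n)$ is a coherent
subsheaf of the constant sheaf $D^n$. Choose an effective Cartier divisor
$E$ such that these subsheaves and $\lambda c$ lie in $\ca{O}_V(E)^n$.
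Then
\[
C_l\big(\ca{O}_V(2E)^n\big)\>\subseteq\>C_l\big(\ca{O}_V(p^lE)^n\big)
\>\subseteq\>\ca{O}_V(2E)^n\>.
\]
So the finite-dimensional $K$-space $W=H^0(V,\ca{O}_V(2E))^n$ contains
$\lambda c$ and is stable under the $C_l$. By Lemma~\ref{vb}, the
restriction of $\nu$ to $W$ has the form required in Lemma~\ref{linear}.
That lemma gives $z\in W$ with $\nu(\lambda(P(z)-c))\geq0$.

By Lemma~\ref{nomax}, $w(P(z)-c)=\rho+q\delta$ with $\delta<0$, and there
is $z'$ with $w(P(z')-c)>\rho+q\delta$. Then $\nu(z-z')=\delta$ by
(\ref{size}), and hence also $\nu((z-z')+C(z-z'))=\delta$. But
\[
(z-z')+C(z-z')\>=\>\lambda(P(z)-c)-\lambda(P(z')-c)\>,
\]
and $\nu$ exceeds $\delta$ on both terms on the right. This is a
contradiction.
\end{proof}

The second difficulty is removed by a dimension count. Combining
Riemann--Roch spaces with valuation bases is an idea from the theory of
valued function fields, cf.\ \cite{GMP}. Extremality is not needed here.

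\begin{proposition}                                    \label{rr}
Let $K$ be algebraically complete and $F|K$ a valued function field of
transcendence degree $1$. Assume that $vF/vK$ is a torsion group, $Fv|Kv$
is algebraic, and $(vF:vK)[Fv:Kv]=\infty$. Then every existential
sentence over $K$ that holds in $(F,v)$ holds in a finite extension $K'$
of $K$ with $vK'\subseteq vF$ and $K'v\subseteq Fv$.
\end{proposition}

\begin{proof}
The extension $F\tK|\tK$ is immediate, so $F\subseteq\tF=\tK(u)^h$ by
Theorem~\ref{geom}. Fix a prime divisor $Q$ of $F|K$. By Riemann's
theorem there is $g\geq0$ such that $\dim_KL(mQ)\geq m\deg Q-g$ for all
$m$.

Fix witnesses for the sentence in $F$, and choose a finite set
$S\subset F^\times$ that contains
\begin{itemize}
\item the nonzero witnesses, and the nonzero values at the witnesses of
the polynomials occurring in the sentence,
\item an element with a pole at $Q$,
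\item more than $2(g+\deg Q)$ elements that are valuation independent
over $K$.
\end{itemize}
By Lemma~\ref{disc} there is a disc such that $F\subseteq\Quot H$ and all
elements of $S$ have the form $a\varepsilon$. Every point $b$ of the disc
induces a prime divisor of $F|K$, with a residue field
$K_b\subseteq\tK$. Evaluation at $b$ preserves the values of the elements
of $S$, so the sentence holds in every $K_b$. No point of the disc
induces $Q$. Hence the elements of $L(mQ)$ have no poles in the disc.

For $f$ as in (\ref{fact}), put $n(f)=\sum n_i$ and
\[
v'(f)\>=\>(v(a),n(f))\>\in\>v\tK\times\Z\>,
\]
with the lexicographic order. This is a valuation on $\Quot H$, namely
the composition of the Gauss valuation with the $X$-adic valuation of
$H/\fm H$. It extends the valuation of $\tK$, and
$\ini_{v'}(f)=\ini(a)\ini(X)^{n(f)}$. Since $\Quot H$ is algebraic over
$F$, the function $n$ does not vanish on all of $F^\times$. So $(F|K,v')$
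has no transcendence defect. By Lemma~\ref{vb}, each $L(mQ)$ has a
$v'$-valuation basis.

Let $G_0=\gr_{v'}F\cap\gr\tK$ and $e=[G_0:\gr K]$. Our choice of $S$
gives $e>2(g+\deg Q)$. If $f\in F$ and $n(f)\neq0$, then
$\gr_{v'}K(f)=(\gr K)[\ini_{v'}(f)^{\pm1}]$ is linearly disjoint from
$G_0$ over $\gr K$. So by the fundamental inequality,
\begin{equation}                                       \label{deg}
n(f)\neq0\quad\Longrightarrow\quad[F:K(f)]\geq e\>.
\end{equation}
In particular, $e$ is finite.

Take the largest $m$ with $m\deg Q<e$. Then $\dim L(mQ)>e/2$. By
(\ref{deg}), every nonzero $f\in L(mQ)$ has $n(f)=0$. Having no poles in
the disc, it is of the form $a\varepsilon$. Therefore
\[
\ini_{v'}(f)\>=\>\ini_v(f)\>=\>\ini(f(b))\>=\>\ini(a)
\]
for every point $b$. Over $\gr K$, these initial forms generate a graded
subring of $G_0$ whose degree divides $e$ and exceeds $e/2$. So they
generate $G_0$. This proves that $G_0\subseteq\gr_vF$, and that
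$G_0\subseteq\gr K_b$ for every point $b$.

Now take the largest $m$ with $m\deg Q<2e$. Then $\dim L(mQ)>e$, so some
$f\in L(mQ)$ has $n(f)>0$. Let $b$ be a zero of $f$ in the disc. Then
\[
[\gr K_b:\gr K]\>\leq\>[K_b:K]\>\leq\>[F:K(f)]\><\>2e\>.
\]
As $\gr K_b$ contains $G_0$, it equals $G_0$. So $K'=K_b$ has the
required properties.
\end{proof}

The two propositions together yield:

\begin{proposition}                                    \label{red}
Let $K$ be as in Proposition~\ref{up}. Let $F|K$ be finitely generated of
transcendence defect at most $1$, with $vF/vK$ torsion free and $Fv|Kv$
separable. Take an existential sentence that holds in $(F,v)$, with
parameters from $K$ and finitely many parameters from $vF$. Then it holds
in a finitely generated extension $D'|K$ without transcendence defect
such that $vD'\subseteq vF$, $D'v\subseteq Fv$, and $vD'$ contains the
given values.
\end{proposition}

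\begin{proof}
We may assume that the transcendence defect is $1$. Choose a finitely
generated subextension $D|K$ without transcendence defect such that
$vF/vD$ is a torsion group and $Fv|Dv$ is algebraic. We can arrange that
$vD$ contains the given values, because finitely generated subgroups of
$vF/vK$ are free. Then $FD^h|D^h$ is a function field of transcendence
degree $1$ over an algebraically complete field, and our sentence can be
read as a sentence over $D$. If $(vF:vD)[Fv:Dv]$ is infinite, then
Proposition~\ref{rr} gives a finite extension of $D^h$, and we take for
$D'$ a large enough finitely generated subextension.

Otherwise, $vF/vK$ and $Fv|Kv$ are finitely generated. We choose $D$
anew. It is generated by elements of $F$ whose values form a basis of
$vF/vK$, by units of $F$ whose residues form a separating transcendence
basis of $Fv|Kv$, and by an element of $F^h$ that lifts, by Hensel's
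Lemma, a generator of the remaining finite separable residue field
extension. Then $FD^h|D^h$ is an immediate function field of
transcendence degree $1$. By Proposition~\ref{up} and Theorem~\ref{char},
the sentence holds in $D^h$, and hence in a finitely generated
subextension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ake}]
We may assume that $L|K$ is finitely generated. The hypotheses imply that
$vL/vK$ is torsion free and that $Lv|Kv$ is regular. In case (i), $L|K$
is therefore immediate or without transcendence defect, and we apply
Theorems~\ref{hr} and~\ref{char}, or Theorem~\ref{abh}. In case (ii), an
existential sentence over $K$ that holds in $L$ holds in a field $D'$ as
in Proposition~\ref{red}. We have $vK\ec vD'$ and $Kv\ec D'v$, so the
sentence holds in $K$ by Theorem~\ref{abh}.
\end{proof}

\section{Some further results}                         \label{sectfurther}

Let $T_q$ be the theory of extremal fields of characteristic $p$ with
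residue field $\F_q$ whose value group is a $\Z$-group with least
positive element $v(t)$, in the language of valued fields with a constant
$t$. Apart from the constant, this is the axiom system proposed in
\cite{AK}. The field $\F_q((t))$ is a model, by \cite[Theorem 4.1]{AKP}.
Theorem~\ref{ake} gives the part of model completeness that concerns
curves:

\begin{corollary}
Let $\varphi(x,y)$ be a quantifier-free formula in two tuples of
variables. Assume that in all models of $T_q$, $\varphi(a,b)$ implies
$\trdeg\F_p(t,a,b)|\F_p(t,a)\leq1$. Then $\neg\exists y\,\varphi(x,y)$ is
equivalent modulo $T_q$ to an existential formula.
\end{corollary}

\begin{proof}
Let $K\subseteq L$ be models of $T_q$. Then $vK\prec vL$ and $Kv=Lv$. If
$\varphi(a,b)$ holds with $a$ in $K$ and $b$ in $L$, then $K\ec K(b)$ by
Theorem~\ref{ake}. So $\neg\exists y\,\varphi(x,y)$ is preserved under
extensions of models of $T_q$, and the {\L}o\'s--Tarski theorem applies.
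\end{proof}

For example, for every $d$ the polynomials of degree $d$ in two variables
over $\F_q((t))$ that have no zero form an existentially definable set.

\medskip
We conclude with the proof of Theorem~\ref{two}. The two coarsenings at
its end are those used in \cite[Section 4]{AKP} for perfect fields.

\begin{proof}[Proof of Theorem~\ref{two}]
Suppose that $\Sigma=v(f(\ca{O}_K^2))$ has no largest element. In a
$|K|^+$-saturated elementary extension $K^*$, choose $x,y\in\ca{O}_{K^*}$
with $\gamma^*=v(f(x,y))>\Sigma$. Then $\gamma^*\notin vK\cup\{\infty\}$,
since otherwise this value would be attained in $K$. As $vK^*/vK$ is
torsion free, $K(x,y)|K$ has transcendence defect at most $1$. By
Proposition~\ref{red}, $f$ attains the value $\gamma^*$ at a point of
$\ca{O}_D^2$, where $D|K$ is finitely generated without transcendence
defect, $vD\subseteq vK^*$ and $Dv\subseteq K^*v$.

Write $vD=vK\oplus\Z\gamma_1\oplus\cdots\oplus\Z\gamma_r$ and
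$\gamma^*=\ell(\gamma)$, with $\ell$ an integral linear form plus a
constant from $vK$. Let $\gamma'$ be any tuple in $vK^*$ with the same
quantifier-free type over $vK$ as $\gamma$. By Theorem~\ref{abh} a), $f$
attains the value $\ell(\gamma')$ on $\ca{O}_{K^*}^2$. By saturation, a
single formula $\psi$ of that type already implies this. So
$S=\ell(\psi(vK))$ is a subset of $\Sigma$ which is definable in the
ordered group $vK$. The set defined by the same formula in $vK^*$
contains $\gamma^*$, so $S$ is cofinal in $\Sigma$. In particular, $S$
has no largest element. This leaves two cases.

\par\smallskip\noindent
\underline{Case 1}: \ $S$ is cofinal in $vK$. Let $w$ be the coarsening
of $v$ on $D$ that belongs to the convex hull of $vK$, and write
$v=w\circ\bar w$. Then $(Dw,\bar w)$ is an extension of $(K,v)$ without
transcendence defect. Its value group lies in $vD$, its residue field is
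$Dv$, and $f$ has a zero in its valuation ring. By Theorem~\ref{abh} b),
$\infty\in\Sigma$, a contradiction.

\par\smallskip\noindent
\underline{Case 2}: \ $vK$ is divisible and $S$ has a supremum
$\gamma_0\in vK$. Then $\gamma_0>\Sigma$, and $\gamma_0-\gamma^*$ lies in
the largest convex subgroup $\Delta$ of $vD$ with $\Delta\cap vK=\{0\}$.
Let $w$ be the corresponding coarsening of $v$ on $D$, and write
$v=w\circ\bar w$. Then $(D,w)$ is an extension of $(K,v)$ without
transcendence defect in which $f$ attains the value $\gamma_0$. As $vK$
is divisible and nontrivial, $vK\ec wD$.

The valuation $\bar w$ on $Dw$ is trivial on $k=Kv$, has no transcendence
defect over $k$, and has its residue field in $k^*=K^*v$. By
Theorem~\ref{abh} a), $Dw$ embeds over $k$ in a saturated elementary
extension of the valued field $k^*((s))$. Since $k\prec k^*$ and $k^*$ is
large, it follows that $k\ec Dw$. Now Theorem~\ref{abh} b) gives
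$\gamma_0\in\Sigma$, again a contradiction.
\end{proof}

\end{document}
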